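\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathscr H}
\newcommand{\EE}{\mathscr E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\he}{\hat{\mathrm e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Order by disorder, without spin waves]
{Order by disorder, without spin waves,\\ in a two-dimensional $O(2)$ antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biskup, Chayes and Kivelson that the planar-spin antiferromagnet on $\Z^2$ with nearest and next-nearest neighbor couplings has two striped Gibbs states at low temperatures. No harmonic approximation is made. The stripes are selected by one application of H\"older's inequality, which compares the system with one whose two sublattices do not interact. The proof covers the full range of couplings and gives a power-law bound on the error terms.
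\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A short-range spin system in two dimensions cannot break a continuous internal symmetry \cite{MW,ISV}, but it may break a symmetry of the lattice. Sometimes this happens for reasons of entropy alone: the ground states form a continuum, and thermal fluctuations favor finitely many families among them. The phenomenon is known as \emph{order by disorder} \cite{Villain,Shender,Henley}.

\subsection{Foreground}
The standard example, due to Henley \cite{Henley}, has unit spins $S_r\in\mathbb R^2$ at the sites $r\in\Z^2$ and the formal Hamiltonian
\begin{equation}\label{Ham}
\HH=J\sum_r\bigl(S_r\cdot S_{r+\he_x+\he_y}+S_r\cdot S_{r+\he_x-\he_y}\bigr)
+J\gamma\sum_r\bigl(S_r\cdot S_{r+\he_x}+S_r\cdot S_{r+\he_y}\bigr),
\end{equation}
where $J>0$ and $0<\gamma<2$. In a ground state, the even and the odd sublattice each carry N\'eel order, and the angle between the two orders is arbitrary. At low positive temperatures only the angles $0$ and $\pi$ survive. They correspond to horizontal and vertical stripes of aligned spins.

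\subsection{Order by disorder}
Henley predicted this selection by computing the free energy of spin waves as a function of the angle. Chandra, Coleman and Larkin \cite{CCL} argued for the analogous transition with Heisenberg spins. The rigorous result is due to Biskup, Chayes and Kivelson \cite{BCK}. Their method is reviewed in \cite{Biskup} and applied to an orbital model in \cite{BCN}, and its conclusions are extended to all ergodic states in \cite{BK}.

The core of \cite{BCK} is a justification of the spin-wave calculation. It involves a Taylor expansion of the Hamiltonian, Fourier diagonalization, an auxiliary mass, a correlation inequality for constrained Gaussian fields, and the minimization of a momentum integral. As far as we know, all existing treatments of the theorem rest on this calculation. Here we show that none of these steps is needed, because the free energies at different angles can be compared without being computed.

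Several ingredients are borrowed. The framework of Section~\ref{sec4} is that of \cite{BCK}: bad blocks are sorted by energy and by angle, chessboard estimates feed a Peierls argument, and the states are obtained by conditioning on a distant block. Convexity also appears there, in the minimization of the Gaussian free energy; we apply it to the exact partition function. Writing the energy through sums of spins on a plaquette is customary in frustrated magnetism. Finally, the second bound in Lemma~\ref{lem:Z} is a nonperturbative counterpart of the fluctuation-induced coupling of order $\gamma^2$ familiar from \cite{Henley,CCL}. Apart from basic facts on Gibbs measures \cite{Georgii}, the only result we use without proof is the chessboard estimate.

\section{Main result}

\subsection{Phase coexistence}
By a \emph{Gibbs state} we mean a solution of the DLR equations for \eqref{Ham} at inverse temperature $\beta$, with the uniform \emph{a priori} measure on the circle. The following is Theorem~2.1 of \cite{BCK}, with an explicit rate in place of their unspecified $\epsilon(\beta)\to0$.

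\begin{theorem}\label{thm:main}
Let $J>0$ and $\gamma\in(0,2)$. There are $\beta_0,C<\infty$ such that for every $\beta\ge\beta_0$ there exist two distinct Gibbs states $\langle-\rangle^{(x)}_\beta$ and $\langle-\rangle^{(y)}_\beta$ with the following properties. For $\alpha\in\{x,y\}$ and $\epsilon(\beta)=C\beta^{-1/9}$,
\begin{equation}\label{nnn}
\bigl|\langle S_r\cdot S_{r'}\rangle^{(\alpha)}_\beta+1\bigr|\le\epsilon(\beta)
\end{equation}
for all next-nearest neighbors $r,r'\in\Z^2$, and
\begin{equation}\label{nn}
\bigl|\langle S_r\cdot S_{r+\he_\alpha}\rangle^{(\alpha)}_\beta-1\bigr|\le\epsilon(\beta)
\end{equation}
for all $r\in\Z^2$.
\end{theorem}

As noted in \cite{BCK}, the Mermin--Wagner theorem forces $\langle S_r\rangle=0$ in both states. From now on we absorb $J$ into $\beta$, so that $J=1$, and we put $g=\gamma/2\in(0,1)$.

\subsection{Outline of the proof}
Let $Z$ be the partition function on a torus of $N$ sites, and let $Z_0$ be its value when the two sublattices are decoupled. There are three steps.
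\begin{enumerate}
\item Coupling the sublattices lowers the free energy: $Z\ge e^{\rho N}Z_0$, with $\rho>0$ independent of $\beta\ge1$.
\item When the sublattices are locked at an angle $\phi$, they feel only the fraction $|\cos\phi|$ of their coupling. By H\"older's inequality, such configurations have total weight at most $Z^{|\cos\phi|}Z_0^{1-|\cos\phi|}$, up to a small error. By (1), they are exponentially unlikely unless $\phi$ is near $0$ or $\pi$.
\item Chessboard estimates transfer this bound to large blocks, and a Peierls argument does the rest.
\end{enumerate}
Steps (1) and (2) are carried out in Section~\ref{sec3}, and step (3) in Section~\ref{sec4}.

\section{Free-energy comparison}\label{sec3}
We work on the torus $\T_L=(\Z/L\Z)^2$, with $L\ge4$ even and $N=L^2$. Spins are regarded as complex numbers of modulus one. Integrals are taken with respect to the product of uniform \emph{probability} measures.

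\subsection{Plaquette variables}
A site $r=(r_1,r_2)$ is even or odd according to the parity of $r_1+r_2$. For a plaquette $p$, let $u_p$ be the sum of its two even spins and $v_p$ the sum of its two odd spins. Set
\[
w_p=\overline{u_p}\,v_p,\qquad W=\sum_pw_p,\qquad
\EE=\frac12\sum_p\bigl(|u_p|^2+|v_p|^2\bigr).
\]
Each diagonal $\{r,r'\}$ contributes $1+S_r\cdot S_{r'}$ to $\EE$, and $\Re w_p$ is the sum of $S_r\cdot S_{r'}$ over the four sides of $p$. Every nearest-neighbor edge lies in two plaquettes, so up to an additive constant the torus Hamiltonian is
\begin{equation}\label{HL}
\HH_L=\EE+g\Re W,\qquad\text{where}\quad |W|\le\sum_p|w_p|\le\EE.
\end{equation}
Write $Z=\int e^{-\beta\HH_L}$ and $Z_0=\int e^{-\beta\EE}$. Let $\PP_L$ be the Gibbs measure of $\HH_L$, and let $\langle-\rangle_0$ denote expectation in the Gibbs measure of $\EE$. We will use one fact twice:
\begin{equation}\label{rot}
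\parbox{0.8\textwidth}{multiplying all odd spins by a unit complex number $\sigma$ preserves $\EE$ and the \emph{a priori} measure, and multiplies each $w_p$ by $\sigma$.}
\end{equation}

The local angle between the sublattices is recorded on the nearest-neighbor edges. For $\ell=\{r,r'\}$ with $r$ even, put
\[
z_\ell=\begin{cases}\phantom{-}\overline{S_r}\,S_{r'},&\ell\text{ horizontal},\\
-\overline{S_r}\,S_{r'},&\ell\text{ vertical}.\end{cases}
\]
Horizontal stripes have $z_\ell\equiv1$ and vertical stripes have $z_\ell\equiv-1$. The next theorem penalizes every other value. It involves the constants
\[
\rho=g^2/82\qquad\text{and}\qquad K=\pi e^4.
\]

\begin{theorem}\label{thm:angle}
Let $\beta\ge1$, $|\omega|=1$ and $q=|\Re\omega|$. If $0<\delta\le1-q$, then
\[
\PP_L\bigl(|z_\ell-\omega|\le\delta\text{ for all edges }\ell\bigr)
\le\Bigl[e^{-\rho(1-q)}\bigl(K\sqrt\beta\,\bigr)^{\delta}\Bigr]^{N}.
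\]
\end{theorem}

The proof is given in Section~\ref{sec3.3}.

\subsection{Chessboard estimates}
Both $\HH_L$ and $\EE$ are sums of plaquette terms and are invariant under reflections in horizontal and vertical lines of sites. Given the spins on the two lines fixed by such a reflection, the two halves of the torus are therefore independent, with mirror-image laws. Hence both Gibbs measures are reflection positive through sites.

Let $L$ be an even multiple of an integer $B\ge1$. The \emph{blocks} are the sets $\Lambda_t=Bt+\{0,\dots,B\}^2$ with $t\in\T_{L/B}$. For a function $f$ of the spins in $\Lambda_0$, let $\vartheta_tf$ be its copy in $\Lambda_t$, obtained by successive reflections in the sides of blocks. Reflection positivity implies the following; see \cite{FL,FILS} or \cite[Theorem~5.8]{Biskup}.

\begin{theorem}[Chessboard estimate]\label{thm:chess}
Let $\langle-\rangle$ be expectation in either of the two measures, let $\Gamma\subseteq\T_{L/B}$, and let $f_t$, $t\in\Gamma$, be bounded nonnegative measurable functions of the spins in $\Lambda_0$. Then
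\[
\Bigl\langle\,\prod_{t\in\Gamma}\vartheta_tf_t\Bigr\rangle
\le\prod_{t\in\Gamma}\Bigl\langle\,\prod_{s\in\T_{L/B}}\vartheta_sf_t\Bigr\rangle^{B^2/N}.
\]
\end{theorem}

These reflections preserve the parity of sites and the direction of edges. They thus carry $u_p$, $v_p$ and $z_\ell$ to the same variables of the reflected plaquette or edge.

\subsection{Proof of Theorem~\ref{thm:angle}}\label{sec3.3}
We begin with the geometry of one plaquette.

\begin{lemma}\label{lem:plaq}
Let $p$ be a plaquette.
\begin{enumerate}
\item If its sides $\ell,\ell'$ meet at an odd corner, then $|z_\ell-z_{\ell'}|=|u_p|$. If they meet at an even corner, then $|z_\ell-z_{\ell'}|=|v_p|$.
\item If $|z_\ell-\omega|\le\delta$ for all four sides, then $|\Im(\overline\omega\,w_p)|\le\delta|w_p|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the even spins $a,c$ and the odd spins $b,d$, with $a$ and $b$ horizontal neighbors. Going around $p$, the edge variables are $\bar ab$, $-\bar cb$, $\bar cd$, $-\bar ad$. Taking differences of consecutive ones gives (1). Their average is $\zeta=\frac14(\bar a-\bar c)(b-d)$, and so
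\[
4\,\overline\zeta\,w_p=\bigl[(a-c)(\bar a+\bar c)\bigr]\,\bigl[(\bar b-\bar d)(b+d)\bigr].
\]
The spins have modulus one, so both brackets are purely imaginary and $\overline\zeta w_p$ is real. Hence $\Im(\overline\omega w_p)=\Im\bigl((\overline\omega-\overline\zeta)w_p\bigr)$. Since $|\omega-\zeta|\le\delta$, this gives (2).
\end{proof}

Next we bound the two partition functions from below.

\begin{lemma}\label{lem:Z}
If $\beta\ge1$, then $Z_0\ge(K\sqrt\beta\,)^{-N}$ and $Z\ge e^{\rho N}Z_0$.
\end{lemma}

\begin{proof}
Confine each $S_r$ to within an angle $\beta^{-1/2}$ of $(-1)^{r_1}$. This set of configurations has measure $(\pi\sqrt\beta)^{-N}$. On it $|u_p|,|v_p|\le2\beta^{-1/2}$, so $\beta\EE\le4N$. The first bound follows.

For the second, apply Theorem~\ref{thm:chess} with $B=1$ to a single plaquette $p$ and the function $e^{-\beta g\Re w_p}$. This gives
\[
(Z/Z_0)^{1/N}\ge\bigl\langle e^{-\beta g\Re w_p}\bigr\rangle_0 .
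\]
Under $\langle-\rangle_0$, the law of $w_p$ is rotation invariant by \eqref{rot}, and $u_p$ and $v_p$ are independent. By lattice symmetry, $m=\langle|S_r+S_{r'}|^2\rangle_0$ is the same for all diagonals $\{r,r'\}$. Therefore
\begin{equation}\label{cosh}
\bigl\langle e^{-\beta g\Re w_p}\bigr\rangle_0
=\bigl\langle\cosh(\beta g\Re w_p)\bigr\rangle_0
\ge1+\tfrac14\beta^2g^2\bigl\langle|w_p|^2\bigr\rangle_0
=1+\tfrac14(\beta gm)^2.
\end{equation}

It remains to show that $m$ is at least of order $1/\beta$, which is a form of equipartition. Let $\partial$ be the derivative in the angle of one spin, and let $\varphi_1,\dots,\varphi_4$ be the angles from its four diagonal neighbors to it. This spin enters $\EE$ through $\sum_j\cos\varphi_j$, and $\langle2+2\cos\varphi_j\rangle_0=m$. Integration by parts, Cauchy--Schwarz and $\sin^2\varphi\le2+2\cos\varphi$ give
\[
4-2m=\langle\partial^2\EE\rangle_0=\beta\bigl\langle(\partial\EE)^2\bigr\rangle_0
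\le4\beta\sum_{j=1}^4\langle\sin^2\varphi_j\rangle_0\le16\beta m.
\]
Thus $\beta m\ge2/9$, and the right side of \eqref{cosh} is at least $1+g^2/81\ge e^\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
Let $\cA$ be the event in question. On $\cA$, Lemma~\ref{lem:plaq}(2) and \eqref{HL} give $|\Im(\overline\omega W)|\le\delta\EE$. Choose $\sigma=\pm\overline\omega$, with the sign for which $\pm\Re\omega=q$. Then, on $\cA$,
\[
\Re W=\Re\omega\,\Re(\overline\omega W)-\Im\omega\,\Im(\overline\omega W)\ge q\Re(\sigma W)-\delta\EE,
\]
and since $g<1$,
\[
\HH_L\ge q\,\bigl[\EE+g\Re(\sigma W)\bigr]+(1-q-\delta)\,\EE.
\]
By \eqref{rot}, the Hamiltonian in square brackets has partition function exactly $Z$. Now drop the restriction to $\cA$ and apply H\"older's inequality with the weights $q$, $1-q-\delta$ and $\delta$, the third function being the constant $1$. We get $\int_{\cA}e^{-\beta\HH_L}\le Z^{q}Z_0^{1-q-\delta}$, that is,
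\[
\PP_L(\cA)\le(Z_0/Z)^{1-q}\,Z_0^{-\delta}.
\]
Lemma~\ref{lem:Z} completes the proof.
\end{proof}

\section{Proof of phase coexistence}\label{sec4}
Throughout this section
\[
B=\lfloor\beta^{1/9}\rfloor\qquad\text{and}\qquad\delta=B^{-2},
\]
with $\beta$ so large that $B\ge3$. The side $L\ge4B$ is an even multiple of $B$.

\subsection{Good and bad events}

\begin{definition}
A block is \emph{$x$-good} if $\Re z_\ell\ge1-2/B$ for all its edges, and \emph{$y$-good} if $\Re z_\ell\le-1+2/B$ for all its edges. Otherwise it is \emph{bad}.
\end{definition}

Adjacent blocks share an edge, so an $x$-good block is never adjacent to a $y$-good one.

\begin{lemma}\label{lem:bad}
For every set $\Gamma$ of blocks, $\PP_L(\text{all blocks in $\Gamma$ are bad})\le\eta^{|\Gamma|}$, where
\begin{equation}\label{eta}
\eta=7B^2K\sqrt\beta\,e^{-\rho B}+\bigl(K\sqrt\beta\,\bigr)^{B^2}e^{-(1-g)B^3/64}.
\end{equation}
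\end{lemma}

Since $\log\beta=O(\log B)$, the number $\eta$ tends to zero faster than any power of $1/\beta$.

\begin{proof}
Let $\Omega$ consist of $7B^2$ equally spaced points of the unit circle, so that every point of the circle is within $\delta/2$ of $\Omega$. For a given block, consider the events
\begin{align*}
\cR&=\bigl\{|u_p|+|v_p|>\delta/(4B)\text{ for some plaquette $p$ of the block}\bigr\},\\
\cA_\omega&=\bigl\{|z_\ell-\omega|\le\delta\text{ for all edges $\ell$ of the block}\bigr\},\qquad\omega\in\Omega.
\end{align*}
Suppose that $\cR$ fails. By Lemma~\ref{lem:plaq}(1), the variables $z_\ell$ on any two sides of a plaquette differ by at most $\delta/(4B)$. Any two edges of the block are linked by a chain of at most $2B$ adjacent plaquettes, so their variables differ by at most $\delta/2$. Hence some $\cA_\omega$ occurs. If $|\Re\omega|>1-1/B$, the block is then good. Consequently, a bad block satisfies $\cR$ or one of the $\cA_\omega$ with $|\Re\omega|\le1-1/B$.

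For each event $\cA$ on this list, let
\[
\mathfrak z(\cA)=\PP_L(\cA\text{ occurs in every block})^{B^2/N}.
\]
Each of these events reflects into the same event in the neighboring block. Sum over the assignments of an event to each block of $\Gamma$ and apply Theorem~\ref{thm:chess}. The probability in the lemma is then at most $\bigl(\sum_{\cA}\mathfrak z(\cA)\bigr)^{|\Gamma|}$.

Theorem~\ref{thm:angle}, with $1-q\ge1/B\ge\delta$, gives $\mathfrak z(\cA_\omega)\le K\sqrt\beta\,e^{-\rho B}$. This accounts for the first term of \eqref{eta}. If $\cR$ occurs in every block, then $N/B^2$ distinct plaquettes each contribute at least $\frac14(\delta/(4B))^2=B^{-6}/64$ to $\EE$. By \eqref{HL} and $\beta\ge B^9$,
\[
\beta\HH_L\ge(1-g)\beta\EE\ge(1-g)BN/64.
\]
Since $Z\ge(K\sqrt\beta)^{-N}$ by Lemma~\ref{lem:Z}, $\mathfrak z(\cR)$ is at most the second term of \eqref{eta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
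Take $\beta$ so large that $\eta\le1/3$, and let $\mu$ be a weak limit point of $\PP_L$ as $L\to\infty$. Then $\mu$ is a Gibbs state on $\Z^2$, where the blocks are now indexed by $t\in\Z^2$. Badness is an open condition on finitely many spins, so Lemma~\ref{lem:bad} holds for $\mu$ and every finite $\Gamma$.

Fix $\alpha\in\{x,y\}$ and let $V$ be the set of $t$ for which $\Lambda_t$ is $\alpha$-good. The measure $\mu$ is invariant under exchanging the two coordinates. This map exchanges the two kinds of goodness and fixes the blocks $\Lambda_{(k,k)}$. Hence
\begin{equation}\label{third}
\mu\bigl((k,k)\in V\bigr)\ge(1-\eta)/2\ge1/3\qquad\text{for all }k.
\end{equation}

Draw the usual Peierls contours of $V$, made of the dual edges that separate $V$ from its complement. Each such edge borders a bad block, because good blocks of different kinds are not adjacent. If $t\in V$ and $s\notin V$, then some contour is a loop around $s$ or $t$, or is infinite. In either case there is, for some $n\ge4$, a path of $n$ distinct contour edges that starts within $\ell^\infty$-distance $n$ of $s$ or $t$. There are at most $2(2n)^24^n$ such paths. Given the path, there are at most $2^n$ ways to select a bad block next to each edge, and at least $n/4$ of the selected blocks are distinct. So, uniformly in $s$ and $t$,
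\begin{equation}\label{peierls}
\mu(t\in V,\ s\notin V)\le\psi:=\sum_{n\ge4}8n^2\,8^n\eta^{n/4},
\end{equation}
and $\psi=O(\eta)$ as $\eta\to0$.

Let $\mu^{(\alpha)}$ be a weak limit point of $\mu(\,\cdot\mid(k,k)\in V)$ as $k\to\infty$. The conditioned measure satisfies the DLR equations in every finite set disjoint from $\Lambda_{(k,k)}$. Since the interaction is continuous and of finite range, $\mu^{(\alpha)}$ is a Gibbs state; we denote its expectation by $\langle-\rangle^{(\alpha)}_\beta$. The event $\{s\notin V\}$ is open, so \eqref{third} and \eqref{peierls} give
\[
\mu^{(\alpha)}(\Lambda_s\text{ is not $\alpha$-good})\le3\psi\qquad\text{for every }s\in\Z^2.
\]

In an $\alpha$-good block, $S_r\cdot S_{r'}\ge1-2/B$ on the edges parallel to $\he_\alpha$, and $S_r\cdot S_{r'}\le-1+2/B$ on the other edges. Moreover, all its $z_\ell$ lie within $2/\sqrt B$ of the same point $\pm1$. By Lemma~\ref{lem:plaq}(1), each of its diagonals satisfies
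\[
1+S_r\cdot S_{r'}=\tfrac12|S_r+S_{r'}|^2\le8/B.
\]
Every edge and every diagonal of $\Z^2$ lies in some block. Hence \eqref{nnn} and \eqref{nn} hold with the error $8/B+6\psi=O(\beta^{-1/9})$. Once this error is less than one, $\langle S_0\cdot S_{\he_x}\rangle^{(\alpha)}_\beta$ is positive for $\alpha=x$ and negative for $\alpha=y$, so the two states are distinct. \qed

\begin{remark}
The hypothesis $\gamma>0$ enters only through $\rho>0$, and $\gamma<2$ only through $g<1$. No attempt has been made to optimize the exponent $1/9$. Unlike \cite{BCK}, the argument does not identify the limiting free energy as a function of the angle, which Theorem~\ref{thm:main} does not require.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Biskup}
M.~Biskup, \textit{Reflection positivity and phase transitions in lattice spin models}, in: Methods of Contemporary Mathematical Statistical Physics, Lecture Notes in Math. \textbf{1970}, Springer, Berlin, 2009, pp.~1--86; arXiv:math-ph/0610025.

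\bibitem{BCK}
M.~Biskup, L.~Chayes and S.A.~Kivelson, \textit{Order by disorder, without order, in a two-dimensional spin system with $O(2)$ symmetry}, Ann. Henri Poincar\'e \textbf{5} (2004) 1181--1205; arXiv:math-ph/0310001.

\bibitem{BCN}
M.~Biskup, L.~Chayes and Z.~Nussinov, \textit{Orbital ordering in transition-metal compounds: I. The 120-degree model}, Commun. Math. Phys. \textbf{255} (2005) 253--292.

\bibitem{BK}
M.~Biskup and R.~Koteck\'y, \textit{Forbidden gap argument for phase transitions proved by means of chessboard estimates}, Commun. Math. Phys. \textbf{264} (2006) 631--656; arXiv:math-ph/0505011.

\bibitem{CCL}
P.~Chandra, P.~Coleman and A.I.~Larkin, \textit{Ising transition in frustrated Heisenberg models}, Phys. Rev. Lett. \textbf{64} (1990) 88--91.

\bibitem{FILS}
J.~Fr\"ohlich, R.~Israel, E.H.~Lieb and B.~Simon, \textit{Phase transitions and reflection positivity. I. General theory and long range lattice models}, Commun. Math. Phys. \textbf{62} (1978) 1--34.

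\bibitem{FL}
J.~Fr\"ohlich and E.H.~Lieb, \textit{Phase transitions in anisotropic lattice spin systems}, Commun. Math. Phys. \textbf{60} (1978) 233--267.

\bibitem{Georgii}
H.-O.~Georgii, \textit{Gibbs Measures and Phase Transitions}, de Gruyter, Berlin, 1988.

\bibitem{Henley}
C.L.~Henley, \textit{Ordering due to disorder in a frustrated vector antiferromagnet}, Phys. Rev. Lett. \textbf{62} (1989) 2056--2059.

\bibitem{ISV}
D.~Ioffe, S.~Shlosman and Y.~Velenik, \textit{2D models of statistical physics with continuous symmetry: The case of singular interactions}, Commun. Math. Phys. \textbf{226} (2002) 433--454.

\bibitem{MW}
N.D.~Mermin and H.~Wagner, \textit{Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models}, Phys. Rev. Lett. \textbf{17} (1966) 1133--1136.

\bibitem{Shender}
E.F.~Shender, \textit{Antiferromagnetic garnets with fluctuationally interacting sublattices}, Sov. Phys. JETP \textbf{56} (1982) 178--184.

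\bibitem{Villain}
J.~Villain, R.~Bidaux, J.-P.~Carton and R.~Conte, \textit{Order as an effect of disorder}, J. Phys. (Paris) \textbf{41} (1980) 1263--1272.

\end{thebibliography}
\end{document}
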